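\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\bb}{{\bm b}}
\newcommand{\bd}{{\bm d}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\diag}{\operatorname{diag}}

\title{Sublinear-Time Quadratic Minimization via First-Order Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the error bound for minimizing a quadratic function on a random subset of its variables, the main theorem of Levi and Yoshida (APPROX'18). The proof subtracts the first-order conditions of the full and the sampled problem and computes two second moments. It uses no matrix decomposition, graph limits or matrix concentration, and it lowers the sample size from $\max\{O(\eps^{-2}\log^2 n),(1/\eps)^{O(1/\eps^2)}\}$ to $O(1/\eps^2)$. The theorem as originally printed is false when the optimal solutions have very small norm. We prove the printed inequality whenever the norm is above an explicit threshold, give the correct bound below it, and show that the threshold is optimal up to a constant factor. We also give a short independent proof of the spectral decomposition theorem of Levi and Yoshida.
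\end{abstract}

\section{Introduction}

Many estimation problems in statistics and machine learning ask for the minimum value of a quadratic function. When the number $n$ of variables is very large, even reading the coefficients is too expensive. Hayashi and Yoshida~\cite{HY16} proposed to keep a few random variables, solve the small problem that remains, and rescale its value. Levi and Yoshida~\cite{LY18} stated a sharper guarantee for this method, in which the $\ell_2$ norm of the optimal solutions replaces the $\ell_\infty$ norm.

The algorithm is very simple, but its known analyses are not. Both of them approximate the input by a block matrix and then compare matrices of different sizes through graph limit theory.

\subsection{Our Contributions}

We analyze the algorithm directly. Given $A\in\R^{n\times n}$ and $\bd,\bb\in\R^n$, the problem is
\begin{equation}\label{eq:problem}
\min_{\bv\in\R^n}\psi_{n,A,\bd,\bb}(\bv),\qquad
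\psi_{n,A,\bd,\bb}(\bv)=\langle\bv,A\bv\rangle+n\langle\bv,\diag(\bd)\bv\rangle+n\langle\bb,\bv\rangle .
\end{equation}
Fix an optimal solution $\bv^*$, with value $z^*$. Let $S$ contain each index independently with probability $k/n$, and let $s=|S|$. The \emph{sampled problem} is to minimize $\psi_{s,A|_S,\bd|_S,\bb|_S}$ over $\R^S$, where $\cdot|_S$ denotes restriction to $S$. As in~\cite{HY16,LY18}, the guarantees concern an optimal solution $\tilde\bv^*$ of this problem, when one exists, and its value $\tilde z^*$. Put
\[
\err=\Bigl|\frac{\tilde z^*}{s^2}-\frac{z^*}{n^2}\Bigr|,\qquad
K=\frac{\|\bv^*\|_2}{\sqrt n},\qquad
\tilde K=\frac{\|\tilde\bv^*\|_2}{\sqrt s},\qquad
K_2=\max\{K,\tilde K\},
\]
and let $L$ be the largest absolute value of an entry of $A$, $\bd$ or $\bb$. The main theorem of Levi and Yoshida~\cite[Theorem~1.1]{LY18} asserts that for $k=\max\{O(\eps^{-2}\log^2n),(1/\eps)^{O(1/\eps^2)}\}$, with probability at least $2/3$,
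\begin{equation}\label{eq:LY}
\err\le\eps LK_2^2 .
\end{equation}

\paragraph{The statement needs a correction.}
Take $A=0$, $\bd=(1,\dots,1)$ and $\bb=(1,0,\dots,0)$, so that $L=1$. Then $\bv^*=-\bb/2$, $z^*/n^2=-1/(4n)$ and $K^2=1/(4n)$. With probability $1-k/n$ the first index is not sampled. In that case $\tilde\bv^*=0$ and $\tilde z^*=0$ (unless $S$ is empty and there is no estimate), and hence $\err=LK_2^2$. So for every fixed $\eps<1$ and every $k=o(n)$, inequality~\eqref{eq:LY} fails with probability tending to $1$. The gap in~\cite{LY18} is in the proof of its Theorem~1.1, where an estimate for quadratic forms is also applied to the linear term of $\psi$.

Thus~\eqref{eq:LY} cannot be proved for all inputs. Our main theorem, which does hold for all inputs, is the following.

\begin{theorem}\label{thm:main}
Let $36\le k\le n$. With probability at least $2/3$, the set $S$ is nonempty and every optimal solution of the sampled problem satisfies
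\[
\err\le\frac{3\|\bb\|_\infty K+12\|A\|_{\max}K\tilde K}{\sqrt k}.
\]
\end{theorem}

In the notation of~\eqref{eq:LY}, it reads as follows.

\begin{corollary}\label{cor:LY}
Let $\eps\in(0,1]$, let $225/\eps^2\le k\le n$, and put $\tau=15/(\eps\sqrt k)\le1$. With probability at least $2/3$,
\[
\err\le\eps L\max\{K_2^2,\ \tau K_2\}.
\]
On this event, \eqref{eq:LY} holds exactly as printed whenever $K_2\ge\tau$.
\end{corollary}

For $K_2\ge1$ we therefore obtain~\eqref{eq:LY} from $225/\eps^2$ samples, with no dependence on $n$. For the larger sample size of~\cite{LY18}, the threshold is $\tau=\min\{O(1/\log n),\eps^{\Omega(1/\eps^2)}\}$. The next theorem shows that neither the threshold nor the extra term can be improved by more than a constant factor.

\begin{theorem}\label{thm:tight}
Let $k\le n/2$ and $8/\sqrt k\le K\le1/\sqrt8$, with $4K^2n$ an integer. There is an input with $L=1$ and $\|\bv^*\|_2/\sqrt n=K$ such that, with probability more than $1/2$,
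\[
\err>\frac{K}{32\sqrt k}.
\]
On this event, \eqref{eq:LY} fails for every $\eps>0$ with $K\le1/(64\eps\sqrt k)$.
\end{theorem}

The main tool of~\cite{LY18} is a decomposition theorem for matrices (Theorem~1.4 there). We do not use it, but it too has a short proof, which improves the bound on $\|A^{\rm str}\|_{\max}$ from $L/\gamma^{O(1)}$ to $L$.

\begin{theorem}\label{thm:decomp}
Let $A\in[-L,L]^{n\times m}$, $\gamma\in(0,1)$ and $N=\sqrt{nm}$. Then $A=A^{\rm str}+A^{\rm psd}$, where
\begin{enumerate}
\item $A^{\rm str}$ is constant on each of at most $(9/\gamma)^{32/\gamma^2}$ blocks, formed by a partition of the rows and a partition of the columns;
\item $\|A^{\rm psd}\|_2\le\gamma NL$;
\item $\|A^{\rm str}\|_{\max}\le L$.
\end{enumerate}
\end{theorem}

We do not treat the two further applications in~\cite{LY18}, to singular values and to minimization over a ball. The example above, with radius $1/2$, shows that the statement for a ball also needs a correction.

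\subsection{Related work}

The closest earlier works are~\cite{HY16,LY18}, and we know of no later proof of the theorem of Levi and Yoshida. Hayashi and Yoshida sample $2^{\Theta(1/\eps^2)}$ indices with replacement and obtain the error $\eps LK_\infty^2$, where $K_\infty=\max\{\|\bv^*\|_\infty,\|\tilde\bv^*\|_\infty\}$. Their proof rests on the weak regularity lemma of Frieze and Kannan~\cite{FK99}. For the sampling scheme used here, Theorem~\ref{thm:main} gives the same error with $k=576/\eps^2$ (see Section~\ref{sec:upper}).

Random principal submatrices are now well understood for two neighboring problems. Bhattacharjee, Dexter, Drineas, Musco and Ray~\cite{BDDMR21} showed that they approximate all eigenvalues of a symmetric matrix with bounded entries, and Swartworth and Woodruff~\cite{SW24} reduced the sample size to $\widetilde O(1/\eps^2)$. For the max cut problem, He~\cite{He26} and Bender and Krauthgamer~\cite{BK26} showed that $O(1/\eps^2)$ vertices suffice, using symmetrization and contraction. These results control the sample uniformly over many vectors. For Problem~\eqref{eq:problem}, one fixed vector turns out to be enough.

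\subsection{Techniques}

The difficulty is that $\tilde\bv^*$ depends on the sample. We test the optimality condition of each problem against the solution of the other and subtract. The terms containing $\bd$ cancel. What remains is an exact formula for the error, in which $\tilde\bv^*$ appears only linearly and is removed by the Cauchy--Schwarz inequality. Everything else in the formula is the deviation of a sample mean of fixed numbers, and is controlled by its variance.

Both ingredients are classical. Writing the error of a linear functional as a residual paired with a dual solution is standard in numerical analysis; see Pierce and Giles~\cite{PG00}. The sampled optimality condition is a Nystr\"om discretization~\cite{Atk97} of the full one. The variance computation is of the kind used for sampled matrix products by Drineas, Kannan and Mahoney~\cite{DKM06}. Our contribution is to observe that these two steps suffice. The proof of Theorem~\ref{thm:decomp} follows the known plan of truncating the spectrum and grouping similar rows~\cite{Sze11,LY18}. We shorten it by averaging $A$ over the groups instead of rounding singular vectors.

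\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$ and $p=k/n$. For a matrix $A$, we write $\|A\|_{\max}$ for the largest absolute value of an entry, $\|A\|_2$ for the spectral norm and $\|A\|_F$ for the Frobenius norm. For $\bx\in\R^n$, define
\[
\avg(\bx)=\frac1n\sum_{j\in[n]}x_j,\qquad
\Delta(\bx)=\sum_{j\in S}\bigl(x_j-\avg(\bx)\bigr).
\]
Thus $\Delta(\bx)/s$ is the sample mean of $\bx$ minus its true mean.

In Problem~\eqref{eq:problem} we may assume that $A$ is symmetric. Indeed, replacing $A$ by $(A+A^\top)/2$ changes neither the full nor the sampled objective, and does not increase $\|A\|_{\max}$.

\section{Sampling Lemma}

In this section we bound the second moment of $\Delta$.

\begin{lemma}\label{lem:var}
For every $\bx\in\R^n$ and $i\in[n]$,
\[
\E\bigl[\Delta(\bx)^2\bigr]\le p\|\bx\|_2^2,\qquad
\E\bigl[\Delta(\bx)^2\mid i\in S\bigr]\le p\|\bx\|_2^2+\bigl(x_i-\avg(\bx)\bigr)^2 .
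\]
\end{lemma}

\begin{proof}
Let $\xi_j$ be the indicator of $j\in S$. The numbers $x_j-\avg(\bx)$ sum to zero, so
\begin{equation}\label{eq:centered}
\Delta(\bx)=\sum_{j\in[n]}(\xi_j-p)\bigl(x_j-\avg(\bx)\bigr).
\end{equation}
The summands are independent with mean zero, and their variances add up to $p(1-p)\sum_j(x_j-\avg(\bx))^2\le p\|\bx\|_2^2$. Conditioning on $i\in S$ turns the $i$-th summand into the constant $(1-p)(x_i-\avg(\bx))$ and does not affect the others.
\end{proof}

\section{Quadratic Function Minimization}

\subsection{The Error Bound}\label{sec:upper}

In this subsection we prove Theorem~\ref{thm:main}. Write $\bv=\bv^*$ and $\bw=\tilde\bv^*$. Define vectors $\by,\bx^1,\dots,\bx^n\in\R^n$, none of which depends on $S$, by
\[
y_j=b_jv_j,\qquad x^i_j=A_{ij}v_j .
\]
We start with the formula for the error.

\begin{lemma}\label{lem:identity}
For every nonempty $S$ and every optimal solution $\bw$ of the sampled problem,
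\[
\frac{\tilde z^*}{s^2}-\frac{z^*}{n^2}=\frac{\Delta(\by)}{2s}+\frac1{s^2}\sum_{i\in S}w_i\,\Delta(\bx^i).
\]
\end{lemma}

\begin{proof}
The gradients of the two objectives vanish at $\bv$ and $\bw$, that is,
\begin{align}
\frac2n\sum_{j\in[n]}A_{ij}v_j+2d_iv_i+b_i&=0\qquad(i\in[n]),\label{eq:full}\\
\frac2s\sum_{j\in S}A_{ij}w_j+2d_iw_i+b_i&=0\qquad(i\in S).\label{eq:sample}
\end{align}
Multiplying~\eqref{eq:full} by $v_i$ and summing shows that the quadratic part of $\psi_{n,A,\bd,\bb}(\bv)$ equals $-\frac n2\langle\bb,\bv\rangle$. The same applies to~\eqref{eq:sample} and $\bw$. Hence
\[
\frac{z^*}{n^2}=\frac{\avg(\by)}2,\qquad \frac{\tilde z^*}{s^2}=\frac1{2s}\sum_{i\in S}b_iw_i .
\]
Now multiply~\eqref{eq:full} by $w_i$ and~\eqref{eq:sample} by $v_i$, subtract, and sum over $i\in S$. The terms $2d_iv_iw_i$ cancel, and since $A$ is symmetric we get
\[
\sum_{i\in S}b_iw_i
=\sum_{i\in S}b_iv_i+2\sum_{i\in S}w_i\Bigl(\frac1s\sum_{j\in S}A_{ij}v_j-\frac1n\sum_{j\in[n]}A_{ij}v_j\Bigr)
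=\sum_{i\in S}y_i+\frac2s\sum_{i\in S}w_i\,\Delta(\bx^i).
\]
Divide by $2s$ and subtract $\avg(\by)/2$.
\end{proof}

It remains to apply Lemma~\ref{lem:var} to the two terms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=\|A\|_{\max}$, $\beta=\|\bb\|_\infty$ and $Y=\sum_{i\in S}\Delta(\bx^i)^2$. Since $\|\bv\|_2^2=nK^2$ and $\|\bv\|_1\le nK$,
\[
\|\by\|_2^2\le n\beta^2K^2,\qquad
\|\bx^i\|_2^2\le n\alpha^2K^2,\qquad
|x^i_i-\avg(\bx^i)|\le\alpha(|v_i|+K).
\]
Lemma~\ref{lem:var} gives $\E[\Delta(\by)^2]\le k\beta^2K^2$ and
\[
\E[Y]=p\sum_{i\in[n]}\E\bigl[\Delta(\bx^i)^2\mid i\in S\bigr]
\le p\sum_{i\in[n]}\alpha^2\bigl(kK^2+2v_i^2+2K^2\bigr)
=(k^2+4k)\alpha^2K^2\le2k^2\alpha^2K^2 .
\]
Also, $s$ has mean $k\ge36$ and variance at most $k$. By the inequalities of Markov and Chebyshev, each of the events
\[
|\Delta(\by)|\le3\sqrt k\,\beta K,\qquad Y\le18k^2\alpha^2K^2,\qquad s\ge k/2
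\]
fails with probability at most $1/9$. Suppose that all three hold. By Lemma~\ref{lem:identity} and the Cauchy--Schwarz inequality, with $\|\bw\|_2=\sqrt s\,\tilde K$,
\[
\err\le\frac{|\Delta(\by)|}{2s}+\frac{\tilde K\sqrt Y}{s^{3/2}}
\le\frac{3\beta K}{\sqrt k}+\frac{12\alpha K\tilde K}{\sqrt k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LY}]
We have $3/\sqrt k=\eps\tau/5$ and $12/\sqrt k\le4\eps/5$. So Theorem~\ref{thm:main} gives $\err\le\eps L\bigl(\frac15\tau K_2+\frac45K_2^2\bigr)$.
\end{proof}

The bound of Hayashi and Yoshida follows as well. Equation~\eqref{eq:full} implies $\|\bb\|_\infty\le4L\|\bv^*\|_\infty$. Since $K_2\le K_\infty$, Theorem~\ref{thm:main} gives $\err\le24LK_\infty^2/\sqrt k$.

\subsection{Tightness}

In this subsection we prove Theorem~\ref{thm:tight}. We use the Berry--Esseen theorem in the following form, where $\Phi$ is the standard normal distribution function.

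\begin{fact}[see~\cite{vB72}]\label{fact:BE}
Let $Z$ be a sum of independent mean-zero random variables with values in $[-1,1]$, and let $\sigma^2>0$ be its variance. Then $|\Pr[Z\le t\sigma]-\Phi(t)|\le1/\sigma$ for all $t\in\R$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Put $q=4K^2$, so that $q\le1/2$ and $qk\ge256$. Take $A=0$ and $\bd=(1,\dots,1)$, and let $\bb$ be the indicator vector of a set $T$ of $qn$ indices. Then $\bv^*=-\bb/2$ has norm $K\sqrt n$, and $z^*/n^2=-K^2$. For nonempty $S$ we likewise have $\tilde z^*/s^2=-\tilde K^2=-|S\cap T|/(4s)$. Therefore
\[
\err=|\tilde K^2-K^2|=\frac{|\Delta(\bb)|}{4s}.
\]
By~\eqref{eq:centered}, Fact~\ref{fact:BE} applies to $\Delta(\bb)$ with $\sigma^2=k(1-p)q(1-q)\ge kK^2\ge64$. It gives
\[
\Pr\bigl[|\Delta(\bb)|\le\sigma/4\bigr]\le\frac1{2\sqrt{2\pi}}+\frac2\sigma<0.45 .
\]
By Chebyshev's inequality, $\Pr[s>2k]\le1/k\le1/512$. So with probability more than $1/2$ we have both $|\Delta(\bb)|>\sigma/4$ and $s\le2k$. Then $S$ is nonempty and $\err>\sigma/(32k)\ge K/(32\sqrt k)$.

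Now let $K\le1/(64\eps\sqrt k)$, which forces $\eps\le1/512$. If~\eqref{eq:LY} held, then $|\tilde K^2-K^2|\le\eps K_2^2$ would give $K_2^2\le2K^2$. Hence $\err\le2\eps K^2\le K/(32\sqrt k)$, a contradiction.
\end{proof}

\section{Spectral Decomposition Theorem}

In this section, which is independent of the previous ones, we prove Theorem~\ref{thm:decomp}.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Assume $L>0$ and let $\eta=\gamma/4$. Since $\|A\|_F\le NL$, at most $1/\eta^2$ singular values of $A$ exceed $\eta NL$. Let $V$ be the span of the corresponding right singular vectors, and obtain $A'$ by projecting each row of $A$ orthogonally onto $V$. Then $\|A-A'\|_2\le\eta NL$, and the rows of $A'$ lie in the ball of radius $L\sqrt m$ in $V$.

Take a maximal set of points of this ball with pairwise distances at least $\eta L\sqrt m$. Comparing volumes, it has at most $(1+2/\eta)^{\dim V}\le(9/\gamma)^{16/\gamma^2}$ points. Obtain $B$ by moving each row of $A'$ to a nearest such point, so that $\|A'-B\|_2\le\|A'-B\|_F\le\eta NL$. Partition $[n]$ by grouping the equal rows of $B$, and let $P$ be the orthogonal projection of $\R^n$ that averages over each part. Since $PB=B$,
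\[
\|(I-P)A\|_2=\|(I-P)(A-B)\|_2\le2\eta NL .
\]
The same argument for $A^\top$ gives a partition of $[m]$, with the same bound on its size, whose averaging projection $Q$ satisfies $\|A(I-Q)\|_2\le2\eta NL$.

Let $A^{\rm str}=PAQ$. On each block it equals the average of $A$ over that block, which proves items 1 and 3. Finally, $A-PAQ=(I-P)A+PA(I-Q)$ has spectral norm at most $4\eta NL=\gamma NL$.
\end{proof}

\end{document}
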